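\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=72pt]{geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{de}{Definition}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\ZZ}{\mathbb{Z}}

\title[Signatures of girth-regular graphs]{Signatures of girth-regular graphs and of cubic vertex-transitive graphs of prime girth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Poto\v{c}nik and Vidali asked which tuples are signatures of girth-regular graphs of valency $k$ and girth $g$. We answer this question for all valencies and all tuples, up to an absolute constant factor in $g$: we give three necessary conditions, and show that they become sufficient when strengthened by such a factor. In particular, for every tuple the question is settled for all but finitely many girths. We also solve, to the same precision, the corresponding problem for cubic vertex-transitive graphs of prime girth, where the only further obstructions are explicit congruences.
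\end{abstract}

\maketitle

\section{Introduction}

Short cycles are among the most useful tools for telling highly symmetric graphs apart, and much of what is known about cubic vertex-transitive graphs beyond the census \cite{PSV} is organised by girth. Those of girth at most $5$ were determined in \cite{EJS,PV19}, those of girth $6$ in \cite{PV22}, and those of girth $7$ by Lek\v{s}e and Toledo \cite{LT}. For arc-transitive graphs the analysis has been carried to girth $9$ \cite{CN}.

The classifications in \cite{PV19,PV22,LT} rest on the \emph{signature}, which records how many girth cycles pass through each edge at a vertex, and a large part of the work consists of deciding which signatures occur. When they introduced the notion, Poto\v{c}nik and Vidali proposed this as the central problem of the subject \cite[Question 1.1]{PV19}: given $k$ and $g$, which $k$-tuples are signatures of girth-regular graphs of girth $g$?

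They answered the question for $k=3$ and $g\le5$, and showed that no entry exceeds $(k-1)^{\lfloor g/2\rfloor}$. Certain values close to this bound are excluded in \cite{KMS,JL}. On the constructive side, infinite families have been found for particular signatures, notably from truncations and from maps (see \cite{JKM,PV19}). We are not aware of an earlier existence theorem for general signatures. In this paper we treat all valencies and all signatures at once. We then return to cubic vertex-transitive graphs, and show that the arithmetic restrictions met in girth $7$ are instances of congruences that hold for every odd prime girth.

We first fix the notions needed to state the results.

\medskip\noindent
{\sc Graphs.}
Unless stated otherwise, graphs are finite, simple and connected. For an edge $e$ of a graph of girth $g$, let $\epsilon(e)$ be the number of $g$-cycles through $e$. A $k$-valent graph is \emph{girth-regular} with \emph{signature} $\sigma=(a_1,\dots,a_k)$, where $a_1\le\dots\le a_k$, if these are the values of $\epsilon$ on the edges at every vertex. It is \emph{edge-girth-regular} if $a_1=a_k$. All vertex-transitive graphs are girth-regular.

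\medskip\noindent
{\sc Admissible tuples.}
Throughout, $k\ge3$ and $\sigma=(a_1,\dots,a_k)$ is a non-decreasing tuple of non-negative integers, not all zero. Logarithms are to base $2$. Omitting the terms with $a_i=0$, put
\[
N=\frac12\sum_i a_i,\qquad I=\sum_i a_i\log a_i,\qquad H=\sum_i a_i\log\frac{2N-a_i}{a_i}.
\]
In a graph with signature $\sigma$, every vertex lies on $N$ girth cycles. For an integer $g\ge3$ and a real number $t\ge1$, we call $\sigma$ \emph{$(g,t)$-admissible} if
\begin{enumerate}[label=(A\arabic*)]
\item $N$ is an integer and $a_k\le N$;
\item $2I\le tH$;
\item $g$ is even, or $N-1\le t(N-a_k)$.
\end{enumerate}

\begin{theorem}\label{main}
There is an absolute constant $C$ such that the following hold.
\begin{enumerate}
\item The signature of a girth-regular graph of girth $g$ is $(g,g)$-admissible.
\item If $g\ge C$, then every $(g,g/C)$-admissible tuple is the signature of infinitely many girth-regular graphs of girth $g$.
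\end{enumerate}
\end{theorem}

The constant depends on neither $k$ nor $\sigma$. For $\sigma=(\lambda,\dots,\lambda)$, condition (A2) reads $\lambda\le(k-1)^{t/2}$, so the theorem realises signatures that are exponentially large in $g$.

\begin{theorem}\label{mainVT}
There is an absolute constant $C$ such that the following holds for every odd prime $g$. The signature $(a,b,c)$ of a cubic vertex-transitive graph of girth $g$ is $(g,g)$-admissible and satisfies at least one of the following:
\begin{enumerate}[label=\textup{(V\arabic*)}]
\item $a$, $b$ and $c$ are even, and $N\equiv0\pmod g$;
\item two of $a,b,c$ are equal, and $N\equiv0$ or $1\pmod g$;
\item $a=b=c$, and this value is $2(1+jg)$ or $2^{s-1}(2+jg)$ for some integers $j\ge0$ and $2\le s\le5$.
\end{enumerate}
Conversely, if $g\ge C$, then every $(g,g/C)$-admissible triple satisfying one of these conditions is the signature of infinitely many cubic vertex-transitive graphs of girth $g$.
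\end{theorem}

Neither theorem is a complete characterisation. Tuples that are $(g,g)$-admissible but not $(g,g/C)$-admissible are left undecided, and we have not tried to optimise $C$. Some gap is unavoidable with these conditions: for $g=7$ the triples $(4,6,6)$ and $(5,5,6)$ pass all our tests, but are not signatures of vertex-transitive graphs \cite{LT}. For a fixed tuple, however, Theorem~\ref{main} leaves only finitely many girths undecided, and Theorem~\ref{mainVT} only finitely many prime girths.

The necessary conditions are proved in Section~\ref{sec:possible}. In Section~\ref{sec:lines} we reduce existence to the construction of suitable families of lines in a tree. This uses deep theorems of Wise and Agol, and gives no bound on the order of the graphs. The families are constructed in Sections~\ref{sec:general} and~\ref{sec:VT}. Section~\ref{sec:proof} completes the proofs and lists some consequences. All implied constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

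\section{Possible signatures}\label{sec:possible}

For cubic graphs, (A1) and a weaker form of (A3) appear in \cite[Lemma 3.1]{PV19}.

\begin{lemma}\label{lem:nec}
The signature of a girth-regular graph of girth $g$ is $(g,g)$-admissible.
\end{lemma}

\begin{proof}
A girth cycle through a vertex uses two distinct edges there, which gives (A1).

Choose a directed girth cycle and an arc $e_0$ on it uniformly at random. Let $e_0,e_1,\dots,e_d$ be consecutive arcs of the cycle, where $d=\lfloor g/2\rfloor$. They determine the cycle, since two different completions would yield a cycle shorter than $g$. Each $\epsilon(e_j)$ is distributed as $a_i$, with $i$ chosen with probability $a_i/2N$. Given $e_0$, the cycle is uniform among $\epsilon(e_0)$ possibilities, so its conditional entropy is $I/2N$. By the chain rule, this is at most $d$ times the entropy of $e_1$ given $e_0$. The numbers $\epsilon(e)/(2N-\epsilon(e_0))$ form a probability distribution on the $k-1$ arcs $e$ that continue $e_0$. By Gibbs' inequality, the entropy of $e_1$ given $e_0$ is therefore at most
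\[
\mathbb E\log\frac{2N-\epsilon(e_0)}{\epsilon(e_1)}=\frac H{2N}.
\]
Hence $I\le dH$, which gives (A2).

Now let $g$ be odd and let $n$ be the order of the graph, so that there are $nN/g$ girth cycles. Call an edge $e$ \emph{heavy} if $\epsilon(e)=a_k$. If there are at least three heavy edges at each vertex, then $N-a_k\ge N/3$. If there is exactly one, then every girth cycle, being odd, avoids the heavy edge at one of its vertices. At each vertex $N-a_k$ cycles do so, and thus $nN/g\le n(N-a_k)$. If there are exactly two, then at most $n/g$ girth cycles consist of heavy edges only. The values of $\epsilon$ on the other edges sum to $n(N-a_k)$, so $n(N-1)/g\le n(N-a_k)$. In each case (A3) holds.
\end{proof}

\subsection{Vertex-transitive graphs of prime girth}
As in \cite{LT}, we distinguish cases by the number of edge orbits. Following Conway (see \cite{Biggs}), a cycle is \emph{consistent} if some automorphism rotates it by one step.

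\begin{lemma}\label{lem:cong}
Let $\Gamma$ be a cubic vertex-transitive graph whose girth $g$ is an odd prime. If $\Gamma$ is edge-transitive, its signature satisfies \textup{(V1)} or \textup{(V3)}. Otherwise it satisfies \textup{(V1)} or \textup{(V2)}.
\end{lemma}

\begin{proof}
Let $G=\Aut(\Gamma)$ and let $n$ be the order of $\Gamma$. By double counting, the orbit of a girth cycle $\gamma$ contributes $g|G_v|/|G_\gamma|$ to $N$. If $\gamma$ is not consistent then, as $g$ is an odd prime, $G_\gamma$ induces a group of order at most $2$ on $\gamma$ and fixes one of its vertices. The contribution is then a multiple of $g$.

Suppose there are three edge orbits. They are perfect matchings, so $G$ is regular and no cycle is consistent. Thus $g\mid N$ and every orbit of girth cycles has size $n$. An edge orbit with value $a$ has $an/2$ incidences with girth cycles, and this is a multiple of $n$. So (V1) holds.

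If there are two edge orbits, one of them is a $2$-factor, and every consistent cycle is a component of it. At most one of these passes through a vertex, so (V2) holds.

If there is one edge orbit, then $\Gamma$ is arc-transitive because its valency is odd. By Tutte's theorem \cite{Tutte}, $G$ is regular on $s$-arcs for some $s\le5$, and $|G_v|=3\cdot2^{s-1}$. Hence $G_\gamma$ is faithful on $\gamma$, and the orbit of $\gamma$ contributes $2^sg/|G_\gamma|$ to $\lambda=a=b=c=2N/3$. This is a multiple of $2^{s-1}g$ if $\gamma$ is not consistent, and is $2^{s-1}$ or $2^s$ otherwise. A directed consistent cycle is determined by any $(s+1)$-arc on it, since that arc determines the rotation. So consistent cycles contribute at most $2^s$ in total, and
\[
\lambda=2^{s-1}(i+jg)\quad\text{with } i\in\{0,1,2\},\ j\ge0 .
\]
If $s=1$ then no automorphism reflects $\gamma$, so $i$ and $j$ are even. Now $\lambda$ is even by (A1), so $i=0$ gives (V1). If $i=2$, then (V3) holds. If $i=1$, then $s\ge2$, and (V3) holds either directly (for $s=2$) or by writing $\lambda=2^{s-2}(2+2jg)$.
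\end{proof}

\section{Signatures of line systems}\label{sec:lines}

Let $T$ be the infinite $k$-valent tree, and let $G\le\Aut(T)$ have finite vertex-stabilisers and finitely many vertex orbits. Groups act on the left. Let $g\ge80$ and $\delta=g/20$.

\begin{de}
A \emph{$g$-system} for $G$ is a non-empty $G$-invariant set of two-way infinite paths in $T$, called \emph{lines}, together with an element $\tau_\ell\in G$ translating each line $\ell$ along itself by $g$, such that $h\tau_\ell h^{-1}=\tau_{h\ell}^{\pm1}$ for all $h\in G$, and distinct lines share fewer than $\delta$ edges. It has \emph{signature} $\sigma$ if, at every vertex, the numbers of lines through the $k$ edges are $a_1,\dots,a_k$.
\end{de}

Fix a $g$-system, and let $R$ be the normal subgroup of $G$ generated by all $\tau_\ell$. The next lemma is a form of Greendlinger's lemma. Its proof adapts the windmill argument of Dahmani, Guirardel and Osin \cite{DGO} to trees.

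\begin{lemma}\label{lem:windmill}
Let $v$ be a vertex and $1\ne r\in R$. Then the path $[v,rv]$ shares more than $g/2$ edges with some line. Moreover $d(v,rv)\ge g$, with equality only if $r=\tau_\ell^{\pm1}$ for a line $\ell$ through $v$.
\end{lemma}

\begin{proof}
For a subtree $W$ containing $v$, let $R_W=\langle\tau_\ell\mid\ell\subseteq W\rangle$. Call $W$ \emph{good} if it is $R_W$-invariant, every line not contained in $W$ shares fewer than $g/4$ edges with $W$, and the lemma holds for $v$ and all $1\neq r\in R_W$. The subtree $\{v\}$ is good. We show that the $1$-neighbourhood of a good subtree $W$ lies in a good subtree. This suffices: we obtain an increasing sequence of good subtrees exhausting $T$, and every line is eventually contained in them.

A line is \emph{attached} to a translate of $W$ if it shares at least $g/8$ edges with it but is not contained in it. Let $R'$ be generated by $R_W$ and the $\tau_\ell$ with $\ell$ attached to $W$. We call the $R'$-translates of $W$ \emph{copies}. The union $W'$ of all copies and all lines attached to them is an $R'$-invariant subtree.

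A \emph{chain} is a finite alternating sequence of copies and lines in which consecutive terms are attached, the lines on the two sides of a copy are distinct, and the copies on the two sides of a line $\ell$ differ by a non-zero power of $\tau_\ell$. Two such copies meet $\ell$ in segments more than $3g/4$ apart. Considering nearest-point projections, we claim:
\begin{itemize}
\item[$(*)$] in a chain $\ell,U,\dots$, all terms after $\ell$ project to $\ell$ within distance $\delta$ of $\ell\cap U$.
\end{itemize}
A subtree projects onto its intersection with $\ell$ if this is non-empty, and to a single vertex otherwise. So the claim holds for $U$, and for the next line $\ell'$ if $\ell'$ misses $\ell$. If $\ell'$ meets $\ell$, then $\ell\cap\ell'$ is shorter than $\delta$ and meets $U$ by the Helly property, so again it holds for $\ell'$. Let $Z$ be the union of the remaining terms $U',\dots$. By induction, $Z$ projects to $\ell'$ within $\delta$ of $\ell'\cap U'$, whereas $\ell$ projects to $\ell'$ within $\delta$ of $\ell'\cap U$. Hence the subtree $Z$ misses $\ell$. It projects to a single vertex of $\ell$, which is the projection of a vertex of $\ell'$. This proves $(*)$.

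Every $r\in R'$ can be written as $\tau_{\ell_m}^{n_m}\cdots\tau_{\ell_1}^{n_1}\rho$, where $\rho\in R_W$ and $W=W_0,\ell_1,W_1,\dots,\ell_m,W_m$ is a chain with $W_i=\tau_{\ell_i}^{n_i}W_{i-1}$. This follows by induction on word length: multiplying $r$ on the right by $\tau_\ell^{\pm1}$, with $\ell$ attached to $W$, multiplies it on the left by $\tau_{r\ell}$ or its inverse, and we merge this with the leftmost factor if $r\ell=\ell_m$.

Suppose $m\ge1$. Applying $(*)$ in both directions, $[v,rv]$ shares more than $3g/4-2\delta=13g/20$ edges with each $\ell_i$. If $m\ge2$, this gives $d(v,rv)>13g/10-\delta>g$. If $m=1$ and $\rho=1$, then $d(v,rv)=|n_1|g+2d(v,\ell_1)$. If $m=1$ and $\rho\ne1$, then
\[
d(v,rv)>d(v,\ell_1)+d(\rho v,\ell_1)+3g/4>d(v,\rho v)+g/2>g .
\]
So the lemma holds for $v$ and all non-trivial elements of $R'$.

Finally, let $\ell$ be a line that is neither contained in nor attached to any copy, and let $p,q\in\ell\cap W'$. There is a chain whose first term contains $p$ and whose last term contains $q$. If it had two copies, then by $(*)$ the path $[p,q]$ would share more than $\delta$ edges with a line of the chain, which is impossible. So it has at most one copy and two lines, and $d(p,q)<g/8+2\delta$. Thus $\ell$ shares fewer than $g/8+2\delta+2\le g/4$ edges with the $1$-neighbourhood $W''$ of $W'$. It follows that $R_{W''}=R'$ and that $W''$ is good.
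\end{proof}

\begin{theorem}[Wise \cite{Wise}, Agol \cite{Agol}]\label{thm:WA}
Let $Y$ be a simply connected, locally finite $2$-complex whose faces are bounded by distinct $g$-cycles, no two of which share a path of length at least $g/6$. Then every group acting properly and cocompactly on $Y$ is residually finite.
\end{theorem}

Indeed, $Y$ satisfies the small cancellation condition $C'(1/6)$. The group is therefore hyperbolic, and it acts properly and cocompactly on the $\mathrm{CAT}(0)$ cube complex associated with $Y$ in \cite{Wise}. By \cite[Theorem 1.1]{Agol} it is virtually special, and hence residually finite \cite{HW}.

\begin{proposition}\label{prop:finite}
If $G$ has a $g$-system of signature $\sigma$, then there are infinitely many girth-regular graphs of girth $g$ and signature $\sigma$. If $G$ is vertex-transitive, they can be chosen vertex-transitive.
\end{proposition}

\begin{proof}
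By Lemma~\ref{lem:windmill}, $X=T/R$ is a $k$-valent graph of girth $g$, and the $g$-cycles through an edge correspond bijectively to the lines through a lift of that edge.

The graph $X$ is infinite. To see this, grow a ray in $T$, and whenever its last $\lceil\delta\rceil$ edges lie on a line (necessarily unique), take the next edge off that line. No line shares more than $\lceil\delta\rceil$ edges with the ray, so by Lemma~\ref{lem:windmill} its vertices lie in distinct $R$-orbits.

Attach a face to each $g$-cycle of $X$. The resulting complex is simply connected, because $\pi_1(X)\cong R$ is generated by the $\tau_\ell$. Paths shared by two faces are shorter than $\delta$, so $G/R$ is residually finite by Theorem~\ref{thm:WA}. The non-trivial elements of $G/R$ that move some vertex by at most $g$ form finitely many conjugacy classes. As $G/R$ is infinite, it has normal subgroups $K$ of arbitrarily large finite index avoiding them. Then $X\to X/K$ is a covering in which closed walks of length at most $g$ lift to closed walks. So the finite graph $X/K$ has girth $g$ and signature $\sigma$, and $G$ acts on it.
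\end{proof}

\section{Signatures of arbitrary valency}\label{sec:general}

In this section $\sigma$ satisfies (A1). We build a finite $k$-valent multigraph carrying a family of $g$-cycles with short overlaps, and lift these cycles to the tree. The multigraph may have many other short cycles.

\subsection{Blocks}
Fix a set $\Lambda$ of $2N$ \emph{slots}, $a_i$ of which have label $i$. A \emph{block} is a multigraph with $k$ \emph{input} and $k$ \emph{output} half-edges, one of each for every label $1,\dots,k$, and with labelled edges, such that each label occurs exactly once at each vertex. It comes with $2N$ paths from inputs to outputs, called \emph{strands}, such that each edge or half-edge with label $i$ lies on $a_i$ strands. The strands on each half-edge are matched with the slots of that label, so a block induces a permutation of $\Lambda$. The \emph{length} of a strand is its number of vertices. Blocks are concatenated by joining outputs to inputs; permutations then compose and lengths add.

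A \emph{splitting} is a partition of the labels into three possibly empty parts, indexed by $\ZZ_3$, whose sets of slots $\Lambda_0,\Lambda_1,\Lambda_2$ have size at most $N$. One is obtained from the partition into singletons by repeatedly merging the two parts with fewest slots. Put $c_i=N-|\Lambda_i|$. Whenever $\{i,j,l\}=\ZZ_3$, we have $|\Lambda_i|=c_j+c_l$.

A \emph{step} is a permutation of $\Lambda$ that moves exactly $c_l$ slots from $\Lambda_i$ to $\Lambda_j$, for all such $i,j,l$. There is a step that is an involution, and the inverse of a step is a step. A move from $\Lambda_i$ to $\Lambda_{i+1}$ is \emph{rising}, and a move to $\Lambda_{i-1}$ is \emph{falling}.

\begin{lemma}\label{lem:blocks}
For any splitting there are blocks inducing the following permutations.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Any step, with rising strands of length $1$ and falling strands of any given odd length $m\ge3$.
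\item Any step, with the strands between $\Lambda_0$ and $\Lambda_1$ of length $3$, the other rising strands of length $1$, and the other falling strands of length $5$.
\item Any permutation preserving each $\Lambda_i$, with all strands of any given even length at least $4$.
\item For $i\ne j$, any product of at most $\min(c_i,c_j)$ disjoint transpositions between $\Lambda_i$ and $\Lambda_j$, with the strands from $\Lambda_i$ to $\Lambda_j$ of length $2$, those from $\Lambda_j$ to $\Lambda_i$ of length $6$, and all others of length $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
An \emph{$i$-bundle} is a set of parallel edges or half-edges, one for each label in part $i$. If $|\Lambda_i|$ strands run along an $i$-bundle, they can be distributed correctly over its edges.

Take vertices $u_0,u_1,u_2,w$. Give $u_i$ the input $i$-bundle and the output $(i+1)$-bundle, and join it to $w$ by an $(i+2)$-bundle. A rising strand from $\Lambda_i$ visits only $u_i$, and a falling one visits $u_i,w,u_{i+1}$. The bundle $u_iw$ carries the falling strands from $\Lambda_i$ and from $\Lambda_{i-1}$. There are $c_{i+1}+c_i=|\Lambda_{i+2}|$ of these, which proves (a) for $m=3$.

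At each vertex, $c_l$ strands pass between the $i$-bundle and the $j$-bundle. Such a vertex can be \emph{truncated}. Replace it by $v_0,v_1,v_2$, where $v_i$ receives the old $i$-bundle and $v_iv_j$ is a new $l$-bundle, and reroute those $c_l$ strands along $v_i,v_l,v_j$. The bundle $v_iv_l$ then carries $c_l+c_i=|\Lambda_j|$ strands, as required. Every strand through the old vertex visits all three new ones, and these can be truncated again. Repeated truncation starting from $w$ gives (a), and truncating $u_0$ instead gives (b).

Let $\theta$ be the permutation in (c) and let $\pi$ be a step. Then $\theta\pi^{-1}$ is a step. Concatenate the blocks from (a) for $\pi$ and $\theta\pi^{-1}$. Every strand rises once and falls once, so it has length $m+1$.

For (d), renumber the parts so that $(i,j)=(0,2)$. Choose a step $\pi$ sending all slots moved by the given permutation $\theta$ into $\Lambda_1$. Again $\theta\pi^{-1}$ is a step, and we concatenate with $m=3$. The strands from $\Lambda_0$ to $\Lambda_2$ rise twice, their partners fall twice, and the others rise once and fall once.
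\end{proof}

Call a block \emph{uniform of length $m$} if it induces the identity and all its strands have length $m$.

\begin{lemma}\label{lem:odd}
If $a_k<N$, there is a uniform block of odd length $O(N/(N-a_k))$.
\end{lemma}

\begin{proof}
If $k\ge4$, merge parts as above until four remain. Let their sets of slots be $Q_1,\dots,Q_4$, of sizes $q_1\le\dots\le q_4$. Each merge so far produced at most $4N/5$ slots. Take the splitting $(Q_1\cup Q_2,Q_3,Q_4)$, or the splitting into singletons if $k=3$. Let $\pi$ be an involutory step.

\smallskip\noindent
\textbf{Case 1:} $k=3$ or $q_1+q_2\le4N/5$. Then every $c_i$ is at least $c=(N-a_k)/5$. Start with the block for $\pi$ from Lemma~\ref{lem:blocks}(a), with $m=5$. The two strands belonging to each transposition of $\pi$ have lengths $1$ and $5$. Undo the $N$ transpositions using $r\le N/c+3$ blocks from (d), always giving length $2$ to the strand that had length $5$. Since $5+2=1+6$, all strands end with length $3+4r$.

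\smallskip\noindent
\textbf{Case 2:} $q_1+q_2>4N/5$. Then $2N/5<q_2\le q_3<3N/5$, and so $q_1>N/5$ and $q_4<4N/5$. As $(Q_1\cup Q_3,Q_2,Q_4)$ is also a splitting, (c) realises all permutations of $Q_1\cup Q_2$ and of $Q_1\cup Q_3$ with strands of length $4$. Every permutation of $Q=Q_1\cup Q_2\cup Q_3$ is a product of $O(1)$ of these. Indeed, it is a product of two involutions, and transpositions between $Q_2$ and $Q_3$ can be performed via $Q_1$, in batches of size $q_1$.

Start with the block for $\pi$ from (b). Its transpositions inside $Q$ have both strands of length $3$, and we undo them as just described. Every other transposition joins $Q$ to $Q_4$ and has strands of lengths $1$ and $5$. Divide these transpositions into $O(1)$ batches of size at most $\min(c_1,c_2,q_3)$, which exceeds $N/5$, so that within a batch the longer strands all end in $Q$ or all end in $Q_4$. Undo each batch by a block from (d) between $Q_3$ and $Q_4$, conjugated by a permutation of $Q$, giving length $2$ to the longer strands. After $r=O(1)$ blocks of types (c) and (d), all strands have length $3+4r$.
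\end{proof}

\subsection{Separating the strands}
For two symbols, the following lemma is essentially Katona's theorem on separating systems \cite{Katona}.

\begin{lemma}\label{lem:array}
Let $m_1,\dots,m_r$ be positive integers with sum $M$, where $r\ge2$, and let $E=\sum m_i\log(M/m_i)$. There is an array with $M$ distinct rows and $O(M\log M/E)$ columns, in which every column contains each symbol $i$ exactly $m_i$ times.
\end{lemma}

\begin{proof}
List the $M$ entries of a column symbol by symbol, with the more frequent symbols first. Taking the $M$ cyclic shifts of this list as columns gives distinct rows, so we may assume $E\ge200\log M$. In particular $M\ge200$.

Call $i$ \emph{rare} if $m_i\le M/64$, and let $E'$ be the contribution of the rare symbols to $E$. Suppose first that $E'<E/2$. Then $E<12M$. Moreover, at least two symbols are not rare, since a single one would contribute at most $(M-m_i)\log e\le E'$. Divide the rows into $O(1)$ sets of size at most $M/128$. For each pair of sets, use $\lceil\log M\rceil$ columns to write distinct words in those two symbols in their rows, and complete the columns arbitrarily. This takes $O(\log M)$ columns, as required.

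Now suppose $E'\ge E/2$. Choose a prime $L$ with $L_0\le L\le2L_0$, where $L_0=\lceil6M\log M/E'\rceil$. Then $L\le26M\log M/E\le M/6$. Give an entry with symbol $i$ the \emph{weight} $\log(M/m_i)$ if $i$ is rare, and $0$ otherwise. Weights do not decrease along the list. Set aside fewer than $L$ initial entries, and cut the others into $L$ intervals of equal size $q$. The average weight of these entries is at least $E'/M$, and each entry weighs at least the average of the preceding interval. So every transversal of the intervals has weight at least $LE'/M-\log M\ge5\log M$.

Partition the $Lq$ entries into $q$ transversals uniformly at random, and order each transversal uniformly at random to get a word. Take all cyclic shifts of these words as rows. Each column then contains each of the $Lq$ entries once. A symbol meeting all intervals is not rare, so no word is constant. As $L$ is prime, the shifts of one word are distinct.

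Consider rows from two different words. Condition on the first word, and let $J$ be the set of columns in which the first row has rare symbols. The second row has any prescribed entries in the columns of $J$ with probability at most
\[
\frac1{L(L-1)\cdots(L-|J|+1)\,(q-1)^{|J|}}\le\Bigl(\frac e{L(q-1)}\Bigr)^{|J|}\le\Bigl(\frac8M\Bigr)^{|J|}.
\]
Since $8m_i/M\le(m_i/M)^{1/2}$ for rare $i$, the rows are equal with probability at most $M^{-5/2}$. Hence in some outcome all $Lq$ rows are distinct. Fill the remaining rows with the entries set aside. Finally, place three such arrays side by side, with disjoint sets of remaining rows.
\end{proof}

\begin{lemma}\label{lem:sep}
If $H>0$, there is a uniform block of even length $O(N\log N/H)$ in which no two strands follow the same path.
\end{lemma}

\begin{proof}
Take a splitting with $c_0\le c_1\le c_2$, and put $M=|\Lambda_0|=c_1+c_2\ge2N/3$. Let $\Lambda'$ consist of $c_2$ slots of $\Lambda_1$ and $c_1$ slots of $\Lambda_2$, in each case those whose labels $i$ have the smallest $a_i$. Let $E_0$ and $E_1$ be the values of $E$ for the label multiplicities in $\Lambda_0$ and in $\Lambda'$. We claim that
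\begin{equation}\label{eq:H}
H\le24(E_0+E_1).
\end{equation}
Give a slot with label $i$ the value $\varphi=\log((2N-a_i)/a_i)\ge0$, so that the values sum to $H$. The set $\Lambda'$ contains the more valuable half of each of $\Lambda_1$ and $\Lambda_2$, so $\Lambda_0\cup\Lambda'$ has value at least $H/2$. Consider a label occurring $m$ times in $\Lambda_0$ or in $\Lambda'$, and let $E$ be $E_0$ or $E_1$ accordingly. If $m\le M/2$, then $\varphi\le\log(3M/m)\le3\log(M/m)$. If $m>M/2$, then $M-m\le E$, and
\[
m\varphi\le(2N-2m)\log e\le3c_0+3(M-m)\le3c_0+3E .
\]
So the set has value at most $6E+3c_0$. Also $c_0\le c_1\le E_1$, because $c_1\le M/2$. This proves \eqref{eq:H}.

Any bijections $\Lambda_0\to\Lambda'$ and $\Lambda'\to\Lambda_0$ extend to a step. So the strands currently in $\Lambda_0$ can be moved back and forth, taking any prescribed arrangement in either set at each visit. Apply Lemma~\ref{lem:array} to the set with the larger value of $E$. We obtain a sequence $S$ of $O(N\log N/H)$ steps during which these strands have pairwise distinct sequences of labels.

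Fix a step $\pi$, and divide the strands into at most six classes according to their parts before and after $\pi$. At most one further step brings any given class entirely into $\Lambda_0$. For a class that has just left $\Lambda_0$ we use $\pi^{-1}$, and for a class moving between $\Lambda_1$ and $\Lambda_2$ we use $c_0\le c_1,c_2$. For each class in turn, perform $\pi$, this further step if needed, and $S$, and then the inverses of all these steps in reverse order. Realise every step by Lemma~\ref{lem:blocks}(a) with $m=3$. A step and its inverse together add $4$ to each strand, so the block is uniform. Strands in different classes are separated by $\pi$, and those in the same class by $S$.
\end{proof}

If $\sigma$ is $(g,t)$-admissible, then
\begin{equation}\label{eq:N}
2N\log N\le\sum_i a_i\log(2N-a_i)=I+H\le2tH .
\end{equation}

\begin{proposition}\label{prop:general}
If $C$ is a sufficiently large absolute constant, $g\ge C$ and $\sigma$ is $(g,g/C)$-admissible, then some group has a $g$-system of signature $\sigma$.
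\end{proposition}

\begin{proof}
It suffices to find a finite $k$-valent multigraph with a family of $g$-cycles, such that the edges at each vertex lie on $a_1,\dots,a_k$ of them, and no two share a path of length at least $g/20$. We then take $T$ to be the universal cover of a component, $G$ the group of covering transformations, the lifts of the cycles as lines, and $\tau_\ell$ a generator of the stabiliser of $\ell$.

If $H=0$, then $N=1$ by \eqref{eq:N}, so $\sigma=(0,\dots,0,1,1)$. Take two $g$-cycles and join corresponding vertices by $k-2$ edges.

Otherwise $N\ge2$. Put $t=g/C$. By \eqref{eq:N}, the block $B$ of Lemma~\ref{lem:sep} has even length $D=O(t)$. If $g$ is odd, then (A3) and Lemma~\ref{lem:odd} give a uniform block of odd length $O(t)$. Concatenate this block (if $g$ is odd), a uniform block of even length between $4$ and $D+2$, and copies of $B$, so that the total length is $g$. Join the final outputs to the initial inputs. The strands close up into $2N$ cycles of length $g$, with the correct number on each edge. A path shared by two of them cannot cross a whole copy of $B$, so it has length $O(t)$. This is less than $g/20$ when $C$ is large.
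\end{proof}

\section{Signatures of cubic vertex-transitive graphs}\label{sec:VT}

Now let $k=3$. We use three kinds of vertex-transitive groups $G\le\Aut(T)$. In each case a path $(v_i)_{i\in\ZZ}$ has a \emph{code}, which is a word indexed by $\ZZ$.

In the first two cases $T$ is the Cayley graph of $G$. Here $G$ is either $C_2*C_2*C_2$ with generators $\mathsf0,\mathsf1,\mathsf2$, or $C_2*\ZZ$ with generators $y$ (an involution) and $z^{\pm1}$. The code is the reduced word read along the path.

In the third case $s\in\{2,3,4,5\}$, and $G$ is the lift to $T$ of the automorphism group of $K_4$, $K_{3,3}$, the Heawood graph or the Tutte--Coxeter graph, respectively. This group is regular on $s$-arcs. In each of the four graphs, every $s$-arc runs along exactly one girth cycle. Give an $(s+1)$-arc of $T$ type $0$ if its image runs along a girth cycle, and type $1$ otherwise. Reversal preserves types, and every $s$-arc has one extension of each type at either end. The code is the sequence of types.

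In all cases every reduced, respectively binary, word is a code, and two paths with the same code differ by a unique element of $G$. Reversing a path reverses its code and exchanges $z$ with $z^{-1}$; we call this operation \emph{reversal}. Let $g\ge500$, and call a set of $\lfloor g/25\rfloor$ consecutive positions a \emph{window}.

\begin{lemma}\label{lem:codes}
Let $\mathcal D$ be a non-empty set of $g$-periodic codes, closed under shifts and reversal, no two of which agree on a window. Then the paths with codes in $\mathcal D$ form a $g$-system. In the first two cases, the number of lines through an arc labelled $x$ is the number of codes in $\mathcal D$ with $x$ in position $0$. In the third case, every edge lies on $2^{s-1}|\mathcal D|$ lines.
\end{lemma}

\begin{proof}
Periodicity provides the elements $\tau_\ell$, and their uniqueness gives the conjugation rule. Suppose two lines share at least $g/20$ edges, and index them so that they coincide there. Their codes agree on a window, so they are equal. The element of $G$ carrying one path to the other then fixes a $5$-arc, and is trivial. Finally, the lines through an arc correspond to the paths with code in $\mathcal D$ having that arc as $(v_0,v_1)$. The stabiliser of an arc has order $1$ in the first two cases and $2^{s-1}$ in the third.
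\end{proof}

\begin{proposition}\label{prop:VT}
Let $C$ be a sufficiently large absolute constant and let $g\ge C$ be odd. Every $(g,g/C)$-admissible triple satisfying \textup{(V1)}, \textup{(V2)} or \textup{(V3)} is the signature of a $g$-system for a vertex-transitive group.
\end{proposition}

\begin{proof}
Put $t=g/C$. We will obtain $\mathcal D$ from $j$ random cyclic words of length $g$.

\smallskip\noindent
\textbf{Case 1:} (V3) holds, with common value $\lambda$. Use the third kind of group, with $s=2$ if $\lambda=2(1+jg)$. Choose $j$ binary words $(x_i)_{i\in\ZZ_g}$ with $x_i=x_{-i}$, independently and uniformly. List their $jg$ shifts, together with one constant word if $\lambda=2(1+jg)$, and both constant words otherwise. The list is closed under shifts and reversal, and by (A2) it has at most $\lambda\le2^{t/2}$ members.

Agreement of two members on a given window is a system of $\lfloor g/25\rfloor$ equations, each involving at most two of the free bits. At most one equation holds identically, and each bit occurs in at most four. The probability of agreement is thus $2^{-\Omega(g)}$. For large $C$, a union bound gives an outcome in which no two members agree on any window, and Lemma~\ref{lem:codes} applies.

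\smallskip\noindent
\textbf{Case 2:} (V1) or (V2) holds. Write $N=jg+\eta$ with $\eta\in\{0,1\}$. If $j=0$, the triple is $(0,1,1)$, and we take the two constant words in $z$ and $z^{-1}$. Assume $j\ge1$. Let $c_0\le c_1\le c_2$ be the numbers $N-c$, $N-b$, $N-a$, and put $p=c_1/N\le1/2$. By (A3), $c_0\ge j+1$. In \eqref{eq:H} we have $E_0=0$ and $E_1\le c_1\log(e/p)$, so \eqref{eq:N} gives
\begin{equation}\label{eq:p}
\log N\le60\,tp\log(1/p).
\end{equation}
As $p\ge1/N$, it follows that $gp\ge C/60$.

Each word will contain $400$ \emph{segments} of prescribed lengths at most $g/200$. They will be chosen independently and uniformly from sets of size $2^{\Omega(gp\log(1/p))}$. By \eqref{eq:p}, these sets have at least $N^4$ elements when $C$ is large.

Suppose (V1) holds. Then $c_i=j+2d_i$ for integers $d_i\ge0$ with sum $j(g-3)/2$. Take $d_i$ tokens of type $i$, sorted by type. Deal them cyclically to the $j$ words, and within each word cyclically to its segments. A segment with $n_i$ tokens of type $i$ consists of $n_2$ copies of $\mathsf{01}$ and $n_1$ copies of $\mathsf{02}$, in any order beginning with $\mathsf{01}$, with $(\mathsf{21})^{n_0}$ inserted after this first $\mathsf{01}$. The word is $\mathsf{012}$ followed by its segments. It is cyclically reduced of length $g$. In all the words together, $c_i$ pairs of consecutive letters avoid the letter $i$, so this letter occurs $(N-c_i)/2$ times. Since $n_i=gc_i/(800N)+O(1)$ and $c_2\ge\max(c_1,N/3)$, the number $\binom{n_1+n_2-1}{n_1}$ of choices is as large as claimed.

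Suppose (V2) holds. Then the entries of the triple are $2c_1,N-c_1,N-c_1$, and $N-2c_1\ge c_0\ge j+1$. Hence $c_1\le j(g-1)/2$. Share $c_1$ letters $y$ as evenly as possible among the words. If a word receives $r$ of them, share these, and also the number $g-2r\ge1$, as evenly as possible among its segments. A segment with shares $n$ and $n'$ is any word $yz^{e_1}\cdots yz^{e_n}$ with all $e_i\ne0$ and $\sum|e_i|=n+n'$. The concatenation of the segments is cyclically reduced of length $g$. Since $n=gp/400+O(1)$ and $n+n'\ge g/800-O(1)$, the number $2^n\binom{n+n'-1}{n-1}$ of choices is as large as claimed.

A \emph{reading} is a choice of a word, a starting point and a direction. Suppose two different readings agree on their initial window. We claim that one segment, specified in advance, is then determined by the others. If the readings come from different words, any segment inside the first window will do. If they differ by a non-trivial rotation of one word, the same is true: iterating the rotation equates each letter of the segment with a letter outside it. If they differ by a reflection, take a segment inside the first window that is disjoint from its mirror image. One exists, as the window contains at least five whole segments and meets the axis at most once. This proves the claim, so the probability of agreement is at most $N^{-4}$.

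There are $2jg\le2N$ readings, so in some outcome their initial windows are all different. Let $\mathcal D$ consist of the corresponding codes, together with the two constant words in $z$ and $z^{-1}$ if $\eta=1$. In that case every window of a non-constant code contains $y$. By Lemma~\ref{lem:codes} and the letter counts above, we obtain the required signature.
\end{proof}

When the girth has suitable divisors, the congruence obstructions disappear.

\begin{proposition}\label{prop:all}
Let $(a,b,c)$ satisfy \textup{(A1)}, with $a\ge1$. If $g\ge500N$ is a multiple of $2N$, then infinitely many cubic vertex-transitive graphs have girth $g$ and signature $(a,b,c)$.
\end{proposition}

\begin{proof}
At least two of $N-a$, $N-b$, $N-c$ are positive. There is a walk of length $N$ on the triangle $\mathsf{012}$ that uses its sides these numbers of times, and begins with a run containing all uses of one side. If only two sides are used, take two runs. Otherwise take three runs, with one of odd length in the middle; if all three numbers are even, postpone one use of the middle side to the end.

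Reflect this walk repeatedly in its ends to obtain a code for $C_2*C_2*C_2$. The first side forms exactly one maximal run in each period of length $2N$, so the code has $2N$ distinct shifts. They are closed under reversal, no two agree on a window, and the three letters occur $a$, $b$ and $c$ times per period. Apply Lemma~\ref{lem:codes} and Proposition~\ref{prop:finite}.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{mainVT}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (1) is Lemma~\ref{lem:nec}. Part (2) follows from Propositions~\ref{prop:general} and~\ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainVT}]
The conditions are necessary by Lemmas~\ref{lem:nec} and~\ref{lem:cong}. The converse follows from Propositions~\ref{prop:VT} and~\ref{prop:finite}.
\end{proof}

Under (A1), we have $H>0$ exactly when $\sigma$ has at least three non-zero entries. Theorem~\ref{main} therefore gives an exact answer for a fixed tuple and large girth.

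\begin{cor}
For every $\sigma$ and all sufficiently large $g$, a girth-regular graph of girth $g$ and signature $\sigma$ exists if and only if either $\sigma=(0,\dots,0,1,1)$, or $\sigma$ has even sum, at least three non-zero entries, and $a_k\le a_1+\dots+a_{k-1}$, with strict inequality if $g$ is odd.
\end{cor}

For a constant tuple, (A3) holds as soon as $t\ge3$, and we obtain the following.

\begin{cor}
There is an absolute constant $C'$ such that, whenever $k\ge3$, $g\ge C'$ and $1\le\lambda\le(k-1)^{g/C'}$, a $k$-valent graph of girth $g$ with exactly $\lambda$ girth cycles through every edge exists if and only if $k\lambda$ is even.
\end{cor}

Lek\v{s}e and Toledo \cite{LT} showed that an edge-girth-regular cubic vertex-transitive graph of girth $7$ is arc-transitive. By Lemma~\ref{lem:cong}, the same is true for any odd prime girth $g$ provided that $N\not\equiv0,1\pmod g$. The second part of our last corollary shows that this proviso cannot be dropped.

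\begin{cor}
\begin{enumerate}
\item The triples that are signatures of cubic vertex-transitive graphs of every sufficiently large girth are exactly $(0,1,1)$ and $(\lambda,\lambda,\lambda)$ with $\lambda\in\{2,4,8,16,32\}$.
\item For every sufficiently large prime $g$, infinitely many cubic vertex-transitive graphs of girth $g$ are edge-girth-regular but not edge-transitive.
\end{enumerate}
\end{cor}

\begin{proof}
For an odd prime $g>N$, Lemma~\ref{lem:cong} allows only the six triples in (1). They are realised for every $g\ge500$ by taking constant words in Lemma~\ref{lem:codes}.

For (2), choose $N\in\{g+1,2g+1\}$ divisible by $3$, and put $\lambda=2N/3$. For large $g$ the triple $(\lambda,\lambda,\lambda)$ is $(g,g/C)$-admissible and satisfies (V2), so it is realised infinitely often. By Lemma~\ref{lem:cong}, an edge-transitive graph has $N\equiv0,3,6,12,24$ or $48\pmod g$, whereas here $N\equiv1$.
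\end{proof}

\end{document}
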